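\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\begin{document}

\title[Edge integrals of motion of the open XXZ chain]{Infinitely many edge integrals of motion\\ and the generalized Gibbs ensemble\\ of the open XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the open XXZ chain with anisotropy $\Delta>1$ and generic boundary fields. We construct infinitely many commuting projectors that are conserved and exponentially localized at one end of the chain, and we compute their traces. It follows that the edge retains an unbounded amount of classical information for all times, even at infinite temperature. We then prove, without the string hypothesis, that the edge spin in highly excited eigenstates is determined by the densities of the quasi-local charges together with these projectors, and that it depends on each projector. This gives the long-time average of the edge spin after a quench from any periodic product state. No generalized Gibbs ensemble fixed by the densities of extensive charges describes this average, and the description becomes exact once the edge projectors are included. For the edge spin, this settles a question of Baseilhac, Gainutdinov and Lemarthe.
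\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
An integrable chain prepared far from equilibrium is expected to relax to a generalized Gibbs ensemble (GGE), in which each extensive conserved charge keeps its initial density \cite{RDYO}. For the periodic XXZ chain, the relevant charges were identified as the logarithmic derivatives of the fused transfer matrices \cite{IMP,IDW}. Under the string hypothesis, their densities are equivalent to the densities of Bethe roots \cite{IQDB}.

Baseilhac, Gainutdinov and Lemarthe \cite{BGL} studied the fusion hierarchy of the open chain through the $q$-Onsager algebra. They expressed all fused transfer matrices as polynomials in commuting operators $\mathsf I_{2k+1}$. They asked whether the logarithmic derivatives remain quasi-local for generic boundary conditions, and whether long-time averages of local observables are given by a GGE built from the $\mathsf I_{2k+1}$ alone.

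An open chain may also have conserved operators attached to its ends, which charge densities cannot detect. The known example is Fendley's strong zero mode \cite{F}, a single operator that exists for a free boundary and makes the edge spin long-lived \cite{KYLF}. It was later obtained from the fundamental transfer matrix \cite{VYPM} and extended to transverse boundary fields \cite{GE}. On the side of the Bethe ansatz, boundary bound states appear as boundary strings \cite{SS,KS}. They govern the edge magnetization in the ground state \cite{GDT} and were observed to split the spectrum into towers \cite{PLPAA}. To our knowledge, neither an infinite family of edge integrals of motion nor the stationary value of the edge spin at finite energy density has been established.

\subsection{Goal and approach}
Our goal is twofold:
\begin{itemize}
\item[(i)] to construct the conserved operators localized at the edge, for a boundary field of general direction;
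\item[(ii)] to show that, together with the quasi-local charges, they determine the long-time average of the edge spin.
\end{itemize}
Both points are derived from the T-system. With $\Delta=\cosh\eta$ and $\ga=i\eta$, suitably normalized transfer matrices of auxiliary spin $j/2$ satisfy
\[
t_j(u+\tfrac\ga2)\,t_j(u-\tfrac\ga2)=d_j(u)+t_{j+1}(u)\,t_{j-1}(u),
\]
where the scalar $d_j$ does not depend on the length of the chain. We show that the last term is exponentially small for $|\Im u|<\eta/2$. At a zero of $d_j$ in this strip, a product of two commuting operators is then negligible, and the Hilbert space splits according to which factor vanishes. This defines a projector for every sufficiently large $j$. For (ii), we differentiate the T-system with respect to the boundary field. In the limit this gives linear integral equations, of the kind used by Mesty\'an and Pozsgay for bulk correlations \cite{MP}, in which the projectors act as sources.

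\subsection{Main results}
Let $\eta>0$ and $h,\bar h\in\R^3$. The Hamiltonian is
\begin{equation}\label{H}
H_N=\sum_{n=1}^{N-1}\bigl(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\,\sigma^z_n\sigma^z_{n+1}\bigr)+h\cdot\vec\sigma_1+\bar h\cdot\vec\sigma_N .
\end{equation}
Put $\Omega=\pi\Z+\ga\Z$, $h_\perp^2=h_x^2+h_y^2$ and
\[
\Gamma(\la)=\cos^2\la+\frac{\sin^2\la}{\sinh^2\eta}\,\bigl(h_z^2+h_\perp^2\cos^2\la\bigr).
\]
Define $\bar\Gamma$ in the same way from $\bar h$. Up to sign and modulo $\pi$, the function $\Gamma$ has at most two zeros, one with real part $0$ and one with real part $\pi/2$. Both exist if $h_\perp\ne0$. The letter $\zeta$ denotes such a zero with $\Im\zeta>0$, and we set $\alpha_\zeta=\Im\zeta/\eta$. We call $\zeta$ \emph{non-resonant} if $2\zeta\notin\Omega$ and $\bar\Gamma$ has no zero in $\zeta+\Omega$.

A \emph{periodic product state} is a state $\varrho=\varrho_0\otimes\varrho_1\otimes\varrho_1\otimes\cdots$ of the half-infinite chain, restricted to the first $N$ sites. Here $\varrho_1$ is any density matrix on $p$ sites, and $\varrho_0$ is any density matrix on finitely many initial sites. Examples are the N\'eel, dimer and infinite-temperature states. We write $\|A\|_\varrho^2=\varrho(A^\dagger A)$.

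\begin{thm}\label{thm1}
Let $\zeta$ be non-resonant. For each integer $j>2\alpha_\zeta$ there are orthogonal projectors $\Pi^{(N)}_{\zeta,j}$, lying in the commutative algebra generated by the transfer matrix of $H_N$, with the following properties.
\begin{enumerate}
\item For every periodic product state $\varrho$ there are $C,c>0$ such that
\[
\bigl\|\Pi^{(N)}_{\zeta,j}-\Pi^{(n)}_{\zeta,j}\otimes1\bigr\|_\varrho\le Ce^{-cn}\qquad\text{for all }N\ge n .
\]
\item $\displaystyle\lim_{N\to\infty}2^{-N}\Tr\Pi^{(N)}_{\zeta,j}=\frac{\lceil j/2-\alpha_\zeta\rceil}{j+1}$.
\end{enumerate}
\end{thm}

The limits in (2) take infinitely many values, so the projectors generate an infinite-dimensional algebra as $N\to\infty$. This has the following dynamical meaning.

\begin{cor}\label{cor:memory}
Assume that $\Gamma$ has a non-resonant zero. For all $r\ge1$ and $\epsilon>0$ there are an integer $n$ and non-zero, mutually orthogonal projectors $p_1,\dots,p_r$ on the first $n$ sites such that
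\[
\Tr\bigl(p_i\,e^{iH_Nt}p_i\,e^{-iH_Nt}\bigr)\ge(1-\epsilon)\Tr p_i\qquad\text{for all }N\ge n,\ t\in\R .
\]
\end{cor}

Both statements also hold for the isotropic chain, see Remark \ref{rem:XXX}.

We call the parameters \emph{generic} if $h_\perp\neq0$ and the zeros of $\Gamma\bar\Gamma$, taken modulo $\pi$, are simple and pairwise incongruent modulo $\Omega$. The next theorem concerns \emph{admissible} sequences of eigenvectors (Definition \ref{def:adm}). These carry asymptotically all the weight of any periodic product state, in particular of the infinite-temperature state. Their \emph{macrostate} $\rho$ is the collection of limiting densities of the real zeros of the $t_j$. It is equivalent to the densities of the quasi-local charges.

\begin{thm}\label{thm2}
Let the parameters be generic. Let $(\psi_N)$ be an admissible sequence with macrostate $\rho$, on which each $\Pi^{(N)}_{\zeta,j}$ has an eventually constant eigenvalue $b_{\zeta,j}\in\{0,1\}$. Then
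\begin{equation}\label{main}
\lim_{N\to\infty}\langle\psi_N|\vec\sigma_1|\psi_N\rangle=\vec m(\rho)+\sum_\zeta\sum_{j>2\alpha_\zeta}b_{\zeta,j}\,c_{\zeta,j}(\rho)\,\nabla_h\alpha_\zeta ,
\end{equation}
where $\vec m(\rho)$ and $c_{\zeta,j}(\rho)$ depend on the sequence only through $\rho$. For fixed $\zeta$, the numbers $c_{\zeta,j}(\rho)$ are non-zero, have the same sign, and are $O(e^{-\eta j})$.
\end{thm}

The right-hand side is computed from the linear equations \eqref{lin}, and the coefficients are given by \eqref{coef}.

\begin{thm}\label{thm3}
For Lebesgue-almost all $(\eta,h,\bar h)$, the following holds.
\begin{enumerate}
\item For every periodic product state $\varrho$, the limit
\[
\lim_{N\to\infty}\ \lim_{\tau\to\infty}\frac1\tau\int_0^\tau\varrho\bigl(e^{iH_Nt}\,\vec\sigma_1\,e^{-iH_Nt}\bigr)\,dt
\]
exists. It equals the right-hand side of \eqref{main}, with $b_{\zeta,j}$ replaced by $\lim_N\varrho(\Pi^{(N)}_{\zeta,j})$ and with a macrostate $\rho$ that depends only on $\varrho_1$.
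\item For every $\varrho_1$ there are two choices of $\varrho_0$ for which these limits differ.
\end{enumerate}
\end{thm}

Changing $\varrho_0$ does not change the density of any extensive charge. By (2), no ensemble fixed by such densities describes the open chain. By (1), the edge spin is described exactly once the mean values of the $\Pi_{\zeta,j}$ are prescribed as well, and these operators are again polynomials in the $\mathsf I_{2k+1}$. We stress that this positive statement is proved for the edge spin and for the observables in Remark \ref{rem:higher}, and not for all local observables.

Section \ref{sec2} collects the algebraic ingredients. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4} and Theorem \ref{thm3} in Section \ref{sec5}. Section \ref{sec6} discusses a further consequence and open problems. The fusion identities are proved in Appendix \ref{app}, so that nothing depends on the conjecture assumed in \cite{BGL}.

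\smallskip
\noindent\textbf{Conventions.} We write $f^\pm(u)=f(u\pm\ga/2)$, $[n]=\sinh n\eta/\sinh\eta$ and $\Sigma=\{|\Im u|<\eta/2\}$. The label $j$ is twice the auxiliary spin. A prime is the derivative in the spectral parameter, and $\pa$ is a directional derivative in $h$. Zeros and poles are counted modulo $\pi$. The positive constants $C,c$ may depend on $j$ but not on $N$.

\section{Fused K-matrices and transfer matrices}\label{sec2}

In this section we fix normalizations and state the algebraic facts used later.

\subsection{Monodromy matrices}
Let $V_j$ be the space with orthogonal basis $x^my^n$, $m+n=j$, where $\|x^my^n\|^2=[m]!\,[n]!$. Set
\[
S^zx^my^n=\tfrac{m-n}2\,x^my^n,\quad S^-x^my^n=[m]\,x^{m-1}y^{n+1},\quad S^+x^my^n=[n]\,x^{m+1}y^{n-1}.
\]
The Lax operator on $V_j\otimes\mathbb C^2$ is
\[
L_j(u)=\begin{pmatrix}\sin(u+\ga S^z)&\sin\ga\;S^-\\ \sin\ga\;S^+&\sin(u-\ga S^z)\end{pmatrix}.
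\]
We normalize it by
\[
\kappa_j(u)=\frac12\exp\Bigl(\frac{(j+1)\eta}2-\sum_{k\ge1}\frac{e^{-k(j+1)\eta}}{k\cosh k\eta}\cos2ku\Bigr),\qquad|\Im u|<\frac{(j+2)\eta}2 .
\]
Comparing Fourier series gives
\begin{equation}\label{kappa}
\kappa_j^+\kappa_j^-=\kappa_{j+1}\kappa_{j-1}=e_j,\qquad e_j(u)=\sin\bigl(u+\tfrac{j+1}2\ga\bigr)\sin\bigl(u-\tfrac{j+1}2\ga\bigr).
\end{equation}
Hence $\kappa_j$ extends meromorphically, with a zero at $(j+2)\ga/2$ and a pole at $(j+4)\ga/2$. Let $\mathsf L_{j,n}$ be $L_j/\kappa_j$ acting on site $n$, and put
\[
M_j(u)=\mathsf L_{j,N}(u)\cdots\mathsf L_{j,1}(u),\qquad\hat M_j(u)=\mathsf L_{j,1}(u)\cdots\mathsf L_{j,N}(u).
\]
An \emph{entry} of such a matrix is a matrix element in the normalized basis of $V_j$. It is an operator on the chain. We use three standard facts.
\begin{itemize}
\item[(M1)] For real $\la$, the operator $M_j(\la+\ga/2)$ is unitary.
\item[(M2)] Up to signs and relabelling, the entries of $\hat M_j(u)$, $M_j(u)^\dagger$ and $M_j(u)^{-1}$ are those of $M_j(-u)$, $M_j(\bar u)$ and $M_j(u-\ga)$, respectively.
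\item[(M3)] Write $V_j(u)$ for $V_j$ equipped with $\mathsf L_j(u)$. The product $V_j(u+\ga/2)\otimes V_j(u-\ga/2)$ contains an invariant line on which the Lax operator acts as $1$. The quotient is $V_{j+1}(u)\otimes V_{j-1}(u)$.
\end{itemize}
The first two follow from $L_j(u)^\dagger=-L_j(-\bar u)$, from $L_j(u)L_j(\ga-u)=-e_j^-(u)$, and from the fact that the transpose of $L_j(u)$ in $V_j$ is conjugate to $-L_j(-u)$ by a signed permutation matrix. For (M3), see \cite[Section 4]{CP}. The normalization in (M3) is that of \eqref{kappa}.

By (M1), (M2) and the maximum principle,
\begin{equation}\label{bound}
\text{every entry of }M_j(u)\text{ has norm at most }1\text{ for }u\in\overline\Sigma .
\end{equation}
Under (M2), conjugation by $M_j^+(\la)$ on $\operatorname{End}V_j$ corresponds to the product in (M3), and the invariant line is spanned by the identity. Therefore, for $X\in\operatorname{End}V_j$,
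\begin{equation}\label{iota}
M_j^+(\la)\,X\,M_j^+(\la)^{-1}=1\otimes\iota_N(X)+Q_N(X),
\end{equation}
where $\iota_N(X)$ is the normalized trace over $V_j$ of the left-hand side. Each entry of $Q_N(X)$ is a fixed linear combination of products of an entry of $M_{j+1}(\la)$ and an entry of $M_{j-1}(\la)$.

\subsection{K-matrices and the T-system}
The solution of the reflection equation \cite{dVG,GZ} associated with the field $h$ is
\[
K(\la)=\cos\la+\frac{\sin\la}{\sin\ga}\bigl(h_z\sigma^z+\cos\la\,(h_x\sigma^x+h_y\sigma^y)\bigr),\qquad\det K(\la)=\Gamma(\la).
\]
For given $j$, put $\la_k=\la+(\frac{j+1}2-k)\ga$ and $\Gamma_j(\la)=\prod_{k=1}^j\Gamma(\la_k)$. The fused matrix $K_j(\la)\in\operatorname{End}V_j$ is defined in Appendix \ref{app}, where the next two statements are proved.

\begin{lem}\label{lem:K}
The matrix $K_j(\la)$ is entire in $\la$ and is a polynomial of degree at most $j$ in $h$. It satisfies
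\[
K_j(\la)K_j(-\la)=\Gamma_j(\la),\qquad K_j(\la)^\dagger=K_j(-\bar\la),\qquad\pa\log\det K_j(\la)=\sum_{k=1}^jk\,\pa\log\Gamma(\la_k).
\]
\end{lem}

Let $\bar K_j$ and $\bar\Gamma_j$ be the same objects for the field $-\bar h$. Following Sklyanin \cite{Sk}, define
\[
t_j(u)=\sin2u\;\tr_{V_j}\bigl(\bar K_j(-u-\tfrac\ga2)\,M_j(u)\,K_j(u-\tfrac\ga2)\,\hat M_j(u)\bigr).
\]

\begin{prop}\label{prop:T}
The $t_j(u)$ lie in the commutative algebra generated by $t_1$. They are odd and $\pi$-periodic, and $t_j(u)^\dagger=t_j(\bar u)$. For $j\ge1$,
\begin{equation}\label{T}
t_j^+t_j^-=d_j+t_{j+1}t_{j-1},
\end{equation}
where $d_j(u)=\sin(2u+(j+1)\ga)\sin(2u-(j+1)\ga)\,\Gamma_j(u)\bar\Gamma_j(u)$.
\end{prop}

As in \cite{Sk}, $t_1(\ga/2)$ is a non-zero scalar, and $\sin\ga\;t_1'(\ga/2)/t_1(\ga/2)-H_N$ is a scalar. Both scalars are independent of the fields. By \eqref{bound}, $t_j$ and $\pa t_j$ are bounded on $\overline\Sigma$, uniformly in $N$.

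Finally, take $X=\pa K_j(\la)\,K_j(-\la)$ in \eqref{iota}. Since $XK_j(\la)=\Gamma_j(\la)\,\pa K_j(\la)$, we obtain, with all functions evaluated at $\la$,
\begin{equation}\label{key}
\Gamma_j\,\pa t_j^+=\iota_N(X)\,t_j^++\sin(2\la+\ga)\,\tr_{V_j}\bigl(\bar K_j(-\la-\ga)\,Q_N(X)\,M_j^+K_j\hat M_j^+\bigr).
\end{equation}

\section{Edge integrals of motion}\label{sec3}

We first show that monodromy matrices decay inside $\Sigma$ in every periodic product state. Theorem \ref{thm1} then follows from a short computation modulo decaying terms.

\subsection{Decay inside the strip}

\begin{lem}\label{lem:decay}
Let $\varrho$ be a periodic product state, let $j\ge0$, and let $u$ range over a compact subset of $\Sigma$. If $A$ is an entry of the matrix $M_j(u)$ built on any $\ell$ consecutive sites, then $\|A\|_\varrho\le Ce^{-c\ell}$.
\end{lem}

\begin{proof}
Let $M$ be the matrix $M_j(u)$ on one period. Consider the completely positive map $\Phi_u(X)=\varrho_1(M^\dagger XM)$ of $\operatorname{End}V_j$. On $n$ periods, $\Phi_u^n(1)$ is the expectation value of $M_j(u)^\dagger M_j(u)$. It therefore suffices to show that the spectral radius $r(u)$ of $\Phi_u$ is less than $1$ on $\Sigma$.

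The number $\|\Phi_u^n\|=\|\Phi_u^n(1)\|$ is the squared norm of an operator that depends holomorphically on $u$. So $n^{-1}\log\|\Phi_u^n\|$ is subharmonic. Along $n=2^m$ these functions decrease to $\log r$, which is thus subharmonic too. By \eqref{bound}, $r\le1$.

Suppose that $r=1$ at one point. Then $r=1$ on $\Sigma$, and by the Perron--Frobenius theorem $1$ is an eigenvalue of every $\Phi_u$. For real $u$, the matrix $\kappa_j(u)^{2p}\Phi_u$ has trigonometric polynomial entries. Hence $\kappa_j^{2p}$ is a root of a monic polynomial with entire coefficients. This relation persists under meromorphic continuation, which is impossible because $\kappa_j$ has a pole.
\end{proof}

\begin{defn}
A finite list $(j_1,u_1),\dots,(j_r,u_r)$ is \emph{balanced} if, regardless of order, it can be partitioned into \emph{singles} $(j,u)$ and \emph{pairs} $(j,u+\ga/2),(j,u-\ga/2)$, with $u\in\Sigma$ in both cases. To such a list we attach the products $A_1\cdots A_r$, viewed as sequences indexed by $N$, where $A_i$ is a fixed entry of $M_{j_i}$ or of one of its derivatives, evaluated at $u_i$.

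Let $\mathcal B$ be the span of all these sequences. Let $\mathcal N$ be the span of those whose list has a partition with at least one single. The coefficients may depend on the parity of $N$ and may be operators on the extra site $N+1$. We write $A\approx B$ if $A-B\in\mathcal N$.
\end{defn}

By (M2), $\mathcal B$ is a $*$-algebra and $\mathcal N$ is a $*$-ideal. The operator $t_j(u)$ and its derivatives contribute the labels $(j,u)$ and $(j,-u)$.

\begin{lem}\label{lem:ideal}
If $A\in\mathcal B$, then $\|A_N\|$ grows at most polynomially in $N$. If $A\in\mathcal N$, then $\|A_N\|_\varrho\le Ce^{-cN}$ for every periodic product state $\varrho$.
\end{lem}

\begin{proof}
A product of entries is an entry of the monodromy matrix with auxiliary space $U=V_{j_1}(u_1)\otimes\cdots\otimes V_{j_r}(u_r)$. View the Lax operator of $U$ as a $2\times2$ matrix over $\operatorname{End}U$. Its four components make $U$ a module over a free algebra. The character of this module consists of the matrix elements of $\prod_i\tr M_{j_i}(u_i)$, for all $N$. These periodic transfer matrices commute, so the composition factors of $U$ do not depend on the order of the list. Taking derivatives only repeats composition factors.

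By (M3), every composition factor is therefore a subquotient of a tensor product of spaces $V_j(u)$ with $u\in\Sigma$. If there is a single, this product is non-empty. By \eqref{bound}, the entries of its monodromy matrix on $\ell$ sites are bounded uniformly in $\ell$. If the product is non-empty, they also satisfy the estimate of Lemma \ref{lem:decay}, because $\|BA\|_\varrho\le\|B\|\|A\|_\varrho$.

Now choose a basis adapted to a composition series, and let $d=\dim U$. An entry for $U$ is a sum of $O(N^d)$ terms. Each term is a product of at most $d$ entries as above, on disjoint intervals, and of bounded operators on the $O(1)$ remaining sites. This proves the first claim. For the second, expand over the blocks of $\varrho$ instead of single sites. Then $\|\cdot\|_\varrho$ is multiplicative over the intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix $\zeta$ and $j>2\alpha_\zeta$, and set
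\[
k=\lceil j/2-\alpha_\zeta\rceil,\qquad z=z_{\zeta,j}=\zeta-\bigl(\tfrac{j+1}2-k\bigr)\ga .
\]
Then $1\le k\le j$ and $z\in\Sigma\setminus\R$. By non-resonance, $z$ is a simple zero of $\Gamma_j$ and of $d_j$. Take $\pa=h\cdot\nabla_h$, so that $\pa\Gamma(\zeta)=-2\cos^2\zeta\ne0$. With all functions evaluated at $z$, define
\begin{equation}\label{AE}
A=\frac{(t_j^+)'\,t_j^-}{d_j'},\qquad E=\frac{\pa t_j^+\;t_j^-}{\pa d_j}.
\end{equation}
Both belong to $\mathcal B$. Since $\bar z\equiv-z$ modulo $\pi$, Proposition \ref{prop:T} shows that $A$ is Hermitian. We define $\Pi^{(N)}_{\zeta,j}$ as the spectral projector of $A$ for the interval $(\frac12,\infty)$.

\smallskip
\emph{Step 1: algebraic relations.} Differentiating \eqref{T} gives
\[
1-A\approx\frac{t_j^+(t_j^-)'}{d_j'},\qquad1-E\approx\frac{t_j^+\,\pa t_j^-}{\pa d_j}.
\]
Multiplying either expression on the left by $A$ or $E$ produces the factor $t_j^-t_j^+$. At $z$ this factor equals $t_{j+1}t_{j-1}$, which consists of singles. Hence
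\begin{equation}\label{rel}
A^2\approx A,\qquad EA\approx E,\qquad AE\approx A .
\end{equation}
Since $|A-\Pi^{(N)}_{\zeta,j}|\le2|A^2-A|$, it suffices to prove the theorem for $A$.

\smallskip
\emph{Step 2: $E$ is localized.} Multiply \eqref{key} on the right by $t_j^-$. For $\la\in\Sigma$ this gives $\Gamma_j\,\pa t_j^+\,t_j^-\approx d_j\,\iota_N(X)$. The error is an explicit sum with coefficients holomorphic in $\la$, so we may differentiate at $\la=z$. The result is
\[
E\approx\iota_N(P),\qquad P=\frac{\pa K_j(z)\,K_j(-z)}{\pa\Gamma_j(z)} .
\]
The operator $\iota_N(P)$ does not involve $\bar h$. Moreover, conjugating \eqref{iota} by one more Lax operator shows that $\iota_{N+1}(P)\approx\iota_N(P)$.

\smallskip
\emph{Step 3: $A$ is localized.} Let $\tilde A,\tilde E$ be the operators \eqref{AE} for the chain with $N+1$ sites, or for another field $\bar h$ for which $\zeta$ is non-resonant. By Step 2, $\tilde E\approx E$. Then \eqref{rel} gives
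\[
A\tilde A\approx AE\tilde A\approx A\tilde E\tilde A\approx A\tilde E\approx AE\approx A .
\]
Likewise $\tilde AA\approx\tilde A$. Taking the adjoint of this relation, we obtain
\begin{equation}\label{indep}
\tilde A\approx A .
\end{equation}
Lemma \ref{lem:ideal} and summation over the length prove (1).

\smallskip
\emph{Step 4: the trace.} By \eqref{rel} and cyclicity, the normalized traces of $A$ and $E$ have the same limit. The normalized trace of $\iota_N(P)$ is $\tr P/(j+1)$. By Lemma \ref{lem:K},
\[
\tr P=\lim_{\la\to z}\frac{\pa\log\det K_j(\la)}{\pa\log\Gamma_j(\la)}=k .
\]
This proves (2). \qed

\begin{proof}[Proof of Corollary \ref{cor:memory}]
Let $\varrho$ be the normalized trace. Let $P_b^{(N)}$ be the joint spectral projectors of the $\Pi_{\zeta,j}^{(N)}$ with $j\le J$. Theorem \ref{thm1}(1) holds for them as well, so their normalized traces converge. The limits in (2) are sums of these limiting traces and take infinitely many values. Hence, for large $J$, at least $r$ of the limiting traces are non-zero. Take the corresponding $P_b^{(n)}$ as $p_1,\dots,p_r$. Since $P^{(N)}_b$ commutes with $H_N$, we have $\|e^{iH_Nt}p_ie^{-iH_Nt}-p_i\|_\varrho\le Ce^{-cn}$. The claim follows for large $n$.
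\end{proof}

\begin{rem}\label{rem:XXX}
Theorem \ref{thm1} and Corollary \ref{cor:memory} hold for $\Delta=1$ with $\alpha_\zeta=1/|h|$, provided that $2/|h|$ and $1/|h|\pm1/|\bar h|$ are not integers. One takes the rational limit of Section \ref{sec2}, with $\ga=i$, $K(\la)=1-i\la\,h\cdot\vec\sigma$ and
\[
\kappa_j(u)=2\prod_\pm\frac{G\bigl(\frac{j+4}4\pm\frac{iu}2\bigr)}{G\bigl(\frac{j+2}4\pm\frac{iu}2\bigr)},
\]
where $G$ is Euler's Gamma function. Since $L_j/\kappa_j$ is bounded in the strip and $\kappa_j$ has poles, the proofs above apply unchanged.
\end{rem}

\section{The edge spin in eigenstates}\label{sec4}

In this section the parameters are generic, $\psi_N$ is a unit joint eigenvector of the transfer matrices, and $t_j$ also denotes its eigenvalue. We locate the zeros of $t_j$ and then pass to the limit in the field derivative of \eqref{T}.

\subsection{Zeros of the eigenvalues}

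\begin{defn}\label{def:adm}
A sequence $(\psi_N)$, with $N$ in an infinite set, is \emph{admissible} if for each $j$ there is $c>0$ such that $\max_\R|t_j|\le e^{-cN}$ for large $N$. The real zeros of $t_j$ are called \emph{holes}, and $\rho_j^N$ is $N^{-1}$ times their counting measure on $\R/\pi\Z$. The sequence has \emph{macrostate} $\rho=(\rho_j)$ if $\rho_j^N\to\rho_j$ weakly for all $j$.
\end{defn}

The masses of the $\rho_j^N$ are bounded, so every admissible sequence has a subsequence with a macrostate. Let
\[
s(u)=\frac1{2\pi}\sum_{k\in\Z}\frac{e^{2iku}}{\cosh k\eta},\qquad\sigma_j^N=s*\rho_j^N,\qquad\sigma_j=s*\rho_j,
\]
with convolution on $\R/\pi\Z$. The function $s$ is a rescaled Jacobi function $\operatorname{dn}$. It is positive on $\R$, has $s'<0$ on $(0,\pi/2)$, and has $\Im s<0$ on the rectangle $0<\Re u<\pi/2$, $0<\Im u<\eta/2$. Moreover $s(u+\ga)=-s(u)$, and $s(u+\ga/2)\sim(2\pi iu)^{-1}$ as $u\to0$.

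Let $g$ be $\pi$-periodic and meromorphic on $|\Im u-\delta|\le\eta/2$, with simple poles $w$ in the interior and residues $r_w$. The residue theorem gives, for $\delta-\eta<\Im\la<\delta$,
\begin{equation}\label{cauchy}
g^+(\la)=-2\pi i\sum_wr_w\,s(\la-w)+\int_{i\delta}^{i\delta+\pi}s^+(\la-v)\,(g^++g^-)(v)\,dv .
\end{equation}
For given $j\geq1$, we choose $\delta\in(0,\eta/8)$ such that the zeros of $d_j$ are at distance more than $2\delta$ from $\R$ and from the boundary of $\Sigma$. This is possible by genericity. Put $Y_j=t_{j+1}t_{j-1}/d_j$.

\begin{lem}\label{lem:zeros}
Let $(\psi_N)$ be admissible and $j\ge1$. The following holds for large $N$.
\begin{enumerate}
\item For each pair $\pm z$ of zeros of $d_j$ in $\Sigma$, the function $t_j$ has a simple zero exponentially close to exactly one of $\ga/2\pm z$. Apart from these zeros and their negatives, all its zeros in $|\Im u|\le\eta-\delta$ are real and simple.
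\item For $|\Im\la|\le\delta/2$, one has $(\log t_j^+)'(\la)=-2\pi iN\sigma_j^N(\la)+O(1)$.
\item At a hole $x$ of $t_j$, one has $(Y_j^+)'(x)=2\pi iN(\sigma^N_{j-1}+\sigma^N_{j+1})(x)+O(1)$.
\item The eigenvalue of $\Pi^{(N)}_{\zeta,j}$ is $1$ if and only if $t_j$ has a zero near $\ga/2+z_{\zeta,j}$.
\end{enumerate}
If the sequence has a macrostate, then $\rho_j=n_j\,(\sigma_{j-1}+\sigma_{j+1})\,d\la$, where $n_j$ is even, $0\le n_j\le1$, and $n_j$ is not almost everywhere zero.
\end{lem}

\begin{proof}
Let $\mathrm d(u)=\eta/2-|\Im u|$. The three-lines theorem and \eqref{T} give, on $\overline\Sigma$,
\begin{equation}\label{small}
|t_k(u)|\le Ce^{-cN\mathrm d(u)},\qquad t_j^+t_j^-=d_j+O\bigl(e^{-cN\mathrm d(u)}\bigr).
\end{equation}
Now $t_j^+t_j^-(u)=-t_j(\frac\ga2+u)\,t_j(\frac\ga2-u)$, and the zeros of $d_j$ in $\Sigma$ are simple. Rouch\'e's theorem gives (1), except that so far the remaining zeros $x$ only satisfy $|\Im x|\le C/N$. For the moment, let $\rho_j^N$ count all of these.

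Formula \eqref{cauchy} with $g=t_j'/t_j$ gives (2). For $j=0$, (2) is immediate from the definition of $\kappa_0$. Next, integrate $g$ from $\pi/4+\ga/2$ to $\pi/4+\ga/4$. By \eqref{small}, $\log|t_j|$ decreases by at least $cN$ along this segment. By \eqref{cauchy}, there must then be at least $cN$ zeros $x$. Thus $\sigma_j^N\ge c$ on $\R$.

Applying (2) to $j\pm1$, we find for $|\Im\la|\le C/N$ that
\begin{equation}\label{logY}
(\log Y_j^+)'(\la)=-2\pi iN(\sigma^N_{j-1}+\sigma^N_{j+1})(\Re\la)+O(1).
\end{equation}
So $|Y_j^+|$ is strictly monotone on vertical segments there. Both $x$ and $\bar x$ solve $Y_j^+=-1$, hence $x$ is real. By \eqref{logY}, $x$ is a simple zero of $1+Y_j^+$. This completes (1) and proves (3). The phase of $Y_j^+$ changes by at least $2\pi$ between two holes. With \eqref{logY}, this gives the last assertion of the lemma.

For (4), note that $\log|t_j^\pm|=O(N)$ on a small circle around $z_{\zeta,j}$. Indeed, both factors are at most $e^{CN}$ and their product is bounded below. The factor with no zero inside the circle therefore has logarithmic derivative $O(N)$ at $z_{\zeta,j}$, while $t_j^+t_j^-$ is exponentially small there. By \eqref{AE}, the eigenvalue of $A$ tends to $0$ if this factor is $t_j^+$, and to $1$ if it is $t_j^-$.
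\end{proof}

By (2), $\sigma_j(\la)$ is the limiting density of the charge $\frac i{2\pi}(t_j^+)'\,t_j^-/d_j$. This is the string-charge duality of \cite{IQDB} for the open chain.

\subsection{The derivative with respect to the field}
Define
\[
g_j(u)=\frac{\langle\psi_N|\pa t_j(u)|\psi_N\rangle}{t_j(u)},\qquad f_j^N=g_j^+,\qquad\ell_j=\pa\log\Gamma_j .
\]
Then $g_j$ is even and $g_0=0$. The relation between $t_1$ and $H_N$ gives
\begin{equation}\label{HF}
\langle\psi_N|\pa h\cdot\vec\sigma_1|\psi_N\rangle=\sin\ga\;(f_1^N)'(0).
\end{equation}
We first bound the growth in $j$.

\begin{lem}\label{lem:growth}
For an admissible sequence and real $\la$, one has $\limsup_N|f_j^N(\la)|\le Cj^3$, with $C$ independent of $j$ and $\la$.
\end{lem}

\begin{proof}
Let $B(u)$ be an entry of $M_k(u)$, where $k=j+1$. We claim that $\|B(u)\psi_N\|\to0$ for $u\in\Sigma$. First take $u=-iy$, with $0<y<\eta/2$ and $d_k(u+\ga/2)\ne0$. The list attached to $t_k(u+\ga)B(u)^\dagger B(u)$ consists of two pairs, centred at $\pm(u+\ga/2)$. By Lemma \ref{lem:ideal}, $|t_k(u+\ga)|\,\|B(u)\psi_N\|^2$ grows at most polynomially. By \eqref{small}, $|t_k(u+\ga)|$ grows exponentially. This proves the claim for such $u$. It extends to $\Sigma$ by \eqref{bound} and Vitali's theorem, applied to $\langle\phi_N|B(u)|\psi_N\rangle$ for arbitrary unit vectors $\phi_N$.

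For real $\la$, it follows that the last term of \eqref{key} has vanishing expectation value in the limit. Also $|t_j^+(\la)|^2\to d_j(\la)>0$, and $\|\iota_N(X)\|\le\|X\|$ by (M1). Since $\|K_j(\pm\la)\|^2=\Gamma_j(\la)$, we get
\[
\limsup_N|f_j^N(\la)|\le\|\pa K_j(\la)\|\,/\,\|K_j(\la)\| .
\]
By genericity, $\pa\log\Gamma$ is bounded on $\R+\frac\ga2\Z$, locally uniformly in $h$. So $\|K_j(\la)\|$ changes by a bounded factor when $h$ moves on a segment of length $c/j$. Markov's inequality for polynomials of degree $j$ on this segment gives the bound $Cj^3$.
\end{proof}

For $j>2\alpha_\zeta$, let $w_{\zeta,j}$ be the one of the two points $\ga/2\pm z_{\zeta,j}$ that lies in $\Sigma$, and put
\[
\chi_{\zeta,j}(\la)=\Im s(\la+w_{\zeta,j}),\qquad\la\in\R .
\]
For $j<2\alpha_\zeta$, put $\chi_{\zeta,j}=0$.

\begin{prop}\label{prop:lin}
Under the assumptions of Theorem \ref{thm2}, each $f_j^N$ is bounded on a complex neighbourhood of $\R$, uniformly in large $N$. Any joint limit $(f_j)$ along a subsequence satisfies $f_0=0$, $f_j(\la)+f_j(-\la)=\ell_j(\la)$, and
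\begin{equation}\label{lin}
f_j=s*\bigl(n_j(f_{j-1}+f_{j+1}-\ell_j^+)\bigr)+(s*\ell_j)^++4\pi i\eta\sum_\zeta(b_{\zeta,j}-\theta_{\zeta,j})\,\pa\alpha_\zeta\;\chi_{\zeta,j},
\end{equation}
where $\theta_{\zeta,j}=1$ if $\Im z_{\zeta,j}>0$ and $\theta_{\zeta,j}=0$ otherwise.
\end{prop}

\begin{proof}
Apply $\pa$ to the operator identity \eqref{T} and take the expectation value:
\begin{equation}\label{dT}
g_j^++g_j^-=\frac{\ell_j+Y_j\,(g_{j+1}+g_{j-1})}{1+Y_j}.
\end{equation}
The products $t_kg_k$ are bounded on $\overline\Sigma$. By \eqref{small}, the right-hand side therefore tends to $\ell_j$, locally uniformly on $\Sigma$ away from the zeros of $d_j$. This gives the parity relation. We now apply \eqref{cauchy} to $g_j$. The integral tends to $(s*\ell_j)^+$, and there are two kinds of poles.

Let $x$ be a hole. The zero of $1+Y_j$ at $x+\ga/2$ is simple, so $g_j$ is regular at $x+\ga$. Taking the residue of \eqref{dT} at $x+\ga/2$ and using Lemma \ref{lem:zeros}(3), we find
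\[
-2\pi i\,r_x=\frac{(f^N_{j-1}+f^N_{j+1}-\ell_j^+)(x)}{N(\sigma^N_{j-1}+\sigma^N_{j+1})(x)+O(1)} .
\]
The $f_k^N$ are bounded on $\R$ because $|t_k^+|^2\to d_k$ there. So $r_x=O(1/N)$.

The other poles are the zeros in Lemma \ref{lem:zeros}(1) that lie in $\Sigma$. They come in pairs tending to points $\pm w$, where $w-\ga/2$ is a zero of $d_j$. Integrate \eqref{dT} over a small circle around $w-\ga/2$. This shows that the residues near $\pm w$ tend to $\mp\pa w$. The pair thus contributes $2\pi i\,\pa w\,(s(\la-w)-s(\la+w))$ in the limit, which vanishes if the zero comes from $\bar\Gamma_j$. For $w=w_{\zeta,j}$ there are two cases, by Lemma \ref{lem:zeros}(4):
\begin{itemize}
\item if $\theta_{\zeta,j}=0$, the pair is present when $b_{\zeta,j}=1$, and $\pa w=\ga\,\pa\alpha_\zeta$;
\item if $\theta_{\zeta,j}=1$, the pair is present when $b_{\zeta,j}=0$, and $\pa w=-\ga\,\pa\alpha_\zeta$.
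\end{itemize}
Since $-w\equiv\bar w$ modulo $\pi$, this gives the last term of \eqref{lin}.

Formula \eqref{cauchy} now shows that $f_j^N$ is bounded for $|\Im\la|\le\delta/2$. By Montel's theorem, all $f_j^N$ converge uniformly near $\R$ along a subsequence. The sum over the holes then tends to the first term of \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Consider the operator
\[
(\mathcal S\xi)_j=s*\bigl(n_j(\xi_{j-1}+\xi_{j+1})\bigr),\qquad\xi_0=0,
\]
on sequences of odd $\pi$-periodic functions. On $(0,\pi/2)$, convolution with $s$ acts on odd functions by the kernel $s(\la-\mu)-s(\la+\mu)$. This kernel is positive, is $O(\sin2\la)$, and has positive $\la$-derivative at $\la=0$. Moreover $s*\sin2\la=\sin2\la/(2\cosh\eta)$. Hence, in the norm $|\xi|_*=\sup|\xi(\la)/\sin2\la|$,
\begin{equation}\label{contr}
|(\mathcal S\xi)_j|_*\le\frac{|\xi_{j-1}|_*+|\xi_{j+1}|_*}{2\cosh\eta}.
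\end{equation}
Therefore $\mathcal S^r\xi\to0$ componentwise whenever $\sup|\xi_j|$ grows polynomially in $j$.

Let $\xi^{\zeta,j}=\sum_{r\ge0}\mathcal S^r\chi$, where $\chi$ has $j$-th component $\chi_{\zeta,j}$ and all other components zero. Define
\begin{equation}\label{coef}
c_{\zeta,j}(\rho)=-4\pi\eta\sinh\eta\;(\xi_1^{\zeta,j})'(0).
\end{equation}
As $j$ varies, $w_{\zeta,j}$ takes at most two values modulo $\pi$. So \eqref{contr} gives $|\xi_k^{\zeta,j}|_*\le Ce^{-\eta|k-j|}$, with $C$ independent of $j$ and $k$. On $(0,\pi/2)$, the function $\chi_{\zeta,j}$ is negative if $\Re\zeta=0$ and positive if $\Re\zeta=\pi/2$. No $n_k$ vanishes identically. Thus all $c_{\zeta,j}$ are positive in the first case and negative in the second.

Now take two limits $(f_j)$ and $(\tilde f_j)$ as in Proposition \ref{prop:lin}, with the same macrostate and with eigenvalues $b$ and $\tilde b$. Their difference is odd, and it grows polynomially in $j$ by Lemma \ref{lem:growth}. Iterating \eqref{lin} gives
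\[
f-\tilde f=4\pi i\eta\sum_{\zeta,j}(b_{\zeta,j}-\tilde b_{\zeta,j})\,\pa\alpha_\zeta\;\xi^{\zeta,j}.
\]
In particular, the limit does not depend on the subsequence. Formula \eqref{main} now follows from \eqref{HF}. \qed

\begin{rem}\label{rem:higher}
The higher Hamiltonians $\mathcal H^{(n)}$ are the logarithmic derivatives of $t_1$ at $\ga/2$. The operators $\pa\mathcal H^{(n)}$ are local observables at the edge, with expectation values $(f_1^N)^{(n)}(0)$. Their limits are therefore also determined by $\rho$ and $b$, and are affine in $b$.
\end{rem}

\section{Quantum quenches}\label{sec5}

We now show that the time average is an average over eigenvectors, and that this average is concentrated on one macrostate.

\begin{lem}\label{lem:simple}
For almost all $(\eta,h,\bar h)$, the spectrum of $H_N$ is simple for every $N$.
\end{lem}

\begin{proof}
The discriminant of $H_N$ is a polynomial in $(\Delta,h,\bar h)$, so one example suffices for each $N$. Take $\Delta=0$, $h=0$ and $\bar h=(0,0,x)$. By the Jordan--Wigner transformation, the energies are, up to a constant, the sums over subsets of the roots $\epsilon_k(x)$ of $P_N(\epsilon)-2xP_{N-1}(\epsilon)$. Here $P_N$ is the characteristic polynomial of the hopping matrix.

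Since $P_N$ and $P_{N-1}$ are coprime, this polynomial is irreducible in $\mathbb C[\epsilon,x]$, and monodromy permutes its roots transitively. Exactly one root is unbounded as $x\to\infty$. Hence the $\epsilon_k(x)$ satisfy no non-trivial linear relation with constant coefficients. The subset sums are therefore distinct for generic $x$.
\end{proof}

Assume from now on that the parameters are generic and that all spectra are simple. The time average in Theorem \ref{thm3} is then the mean of $\langle\psi|\vec\sigma_1|\psi\rangle$ for the probability measure $\mathbb P_N(\psi)=\varrho(|\psi\rangle\langle\psi|)$ on eigenvectors.

\begin{prop}\label{prop:macro}
There are sets $G_N$ of eigenvectors, with $\mathbb P_N(G_N)\to1$, such that every sequence $\psi_N\in G_N$ is admissible and has the same macrostate $\rho$. This macrostate depends only on $\varrho_1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:decay}, $\|t_j(u)\|_\varrho\le Ce^{-cN}$ uniformly near $\R$. By the submean inequality for $|t_j|^2$, we have $\max_\R|t_j|\le e^{-c_jN}$ with probability tending to $1$, for some $c_j>0$. Imposing this for $j\le J_N$, with $J_N\to\infty$ slowly, gives admissibility.

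To find the macrostate we use a generating function, as in \cite{FE,IQDB}. For real $\la$ and $y$, let
\[
F_N(y)=\varrho\bigl(t_j^+(\la+y)\,t_j^-(\la)\bigr)/d_j(\la).
\]
The operator inside is bounded uniformly in $N$. By Lemma \ref{lem:zeros}(2), $F_N(x/N)$ is, up to $o(1)$, the mean of $\exp(-2\pi ix\,\sigma_j^N(\la))$.

On the other hand, $F_N(y)$ is a matrix element of $\mathbb E(y)^n$, with $n=N/p+O(1)$. Here $\mathbb E(y)$ is the expectation value in $\varrho_1$ of the monodromy matrix on one period, for the four auxiliary spaces involved. At $y=0$ their labels form two pairs. By the proof of Lemma \ref{lem:ideal}, one composition factor is trivial and all others decay. So $\mathbb E(0)$ has the simple eigenvalue $1$, and the rest of its spectrum lies in the open unit disc. Let $\nu(y)$ be the perturbed eigenvalue. Since $F_N(0)\to1$, we get $F_N(x/N)\to\exp(x\nu'(0)/p)$.

By L\'evy's continuity theorem, $\sigma^N_j(\la)$ converges in probability to a constant that depends only on $\varrho_1$. Convolution with $s$ is injective, so the measures $\rho_j^N$ converge in probability as well. A diagonal argument gives the sets $G_N$.
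\end{proof}

The same perturbation argument, applied to a product of two such operators, shows that the variance of $(t_j^+)'\,t_j^-/d_j$ is $O(N)$. At infinite temperature this is the quasi-locality bound asked for in \cite{BGL}.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Apply Theorem \ref{thm2} along subsequences. For $\psi\in G_N$, it shows that $\langle\psi|\vec\sigma_1|\psi\rangle$ differs from the right-hand side of \eqref{main}, truncated to $j\le J$, by at most $Ce^{-\eta J}+o(1)$, uniformly in $\psi$. The means $\varrho(\Pi^{(N)}_{\zeta,j})$ converge by Theorem \ref{thm1}. Average over $\psi$, then let $N\to\infty$ and $J\to\infty$.

(2) We construct two initial segments on which all projectors take opposite values. Let $v_\pm$ be the eigenvectors of $(h-\sinh\eta\,e_z)\cdot\vec\sigma$, where $e_z=(0,0,1)$, and let
\[
\Psi_\pm^{(n)}\propto\bigotimes_{m=1}^ne^{-(m-1)\eta\sigma^z/2}\,v_\pm .
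\]
These are the pseudo-vacua of the chain with $n$ sites and $\bar h=-\sinh\eta\,e_z$, for which $\bar\Gamma=1$; see \cite{CLSW}. Put $T_j=\kappa_j^{2n}t_j$ and
\[
\phi_\pm(\la)=\cos^2\la+\frac{h_z\sin^2\la\mp i\,|h-\sinh\eta\,e_z|\sin\la\cos\la}{\sinh\eta},
\]
so that $\phi_-(\la)=\phi_+(-\la)$ and $\phi_+\phi_-=\Gamma$. The eigenvalue of $T_1(u)$ on $\Psi^{(n)}_\pm$ is
\[
\phi_\pm(u-\tfrac\ga2)\,T_0^+(u)+\phi_\pm(-u-\tfrac\ga2)\,T_0^-(u),\qquad T_0(u)=\sin2u\,\sin^{2n}u .
\]
The recursion \eqref{TT} then gives
\[
T_j^+(\la)=\sum_{r=0}^jT_0\bigl(\la+(\tfrac{j+1}2-r)\ga\bigr)\prod_{k\le r}\phi_\pm(-\la_k-\ga)\prod_{k>r}\phi_\pm(\la_k).
\]
For $\la\in\Sigma$, the factor $T_0$ with $r=0$ is exponentially larger than the others. Insert this into \eqref{AE}, using $T_j^-(\la)=-T_j^+(-\la)$. As $n\to\infty$, the eigenvalue of $A$ tends to $1$ if $\phi_\pm(\zeta)=0$ and to $0$ otherwise, for every $j$. Exactly one of $\phi_\pm(\zeta)$ vanishes.

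Now let $\varrho_0$ be the pure state $\Psi_\pm^{(n)}$. Its one-site factors converge to the spin-down state. For the latter, Lemma \ref{lem:decay} provides a block length at which the map $\Phi_u$ is a strict contraction, and this property is open. So Lemmas \ref{lem:decay} and \ref{lem:ideal} hold for these states with constants independent of $n$. By \eqref{indep} and Theorem \ref{thm1}(1), $\lim_N\varrho(\Pi^{(N)}_{\zeta,j})$ tends as $n\to\infty$ to the value just computed.

The difference of the two long-time averages thus tends to
\[
\sum_\zeta\pm\Bigl(\sum_jc_{\zeta,j}(\rho)\Bigr)\nabla_h\alpha_\zeta .
\]
Both inner sums are non-zero by Theorem \ref{thm2}. The two gradients are linearly independent, because the $\alpha_\zeta$ determine $h_z^2$ and $h_\perp^2$ smoothly and genericity forces $h_zh_\perp\ne0$. Hence the difference is non-zero for large $n$.
\end{proof}

\section{Further applications and perspectives}\label{sec6}

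\subsection{The autocorrelation plateau}
Let $\varrho$ be the normalized trace. By Theorem \ref{thm1}, the projectors converge in $\|\cdot\|_\varrho$ to projectors $\Pi_{\zeta,j}$ of the half-infinite chain. For parameters as in Theorem \ref{thm3}, the time average of $\varrho(\vec\sigma_1(t)\cdot\vec\sigma_1)$ is the mean of $|\langle\psi|\vec\sigma_1|\psi\rangle|^2$. By the proof of Theorem \ref{thm3}(1), it tends to
\[
\Bigl\|\,\vec m(\rho)+\sum_{\zeta,j}c_{\zeta,j}(\rho)\,\nabla_h\alpha_\zeta\;\Pi_{\zeta,j}\Bigr\|_\varrho^2 .
\]
This number is positive by Theorem \ref{thm3}(2). So the autocorrelation of the edge spin has a non-zero plateau at infinite temperature, and the edge projectors saturate Mazur's bound for it.

\subsection{Open problems}
We expect that the charge densities and the $\Pi_{\zeta,j}$ determine the long-time averages of all local observables. A proof would require an analogue of Proposition \ref{prop:lin} for products of several K-operators. In Theorem \ref{thm3} the time average is taken before the large-volume limit, and the opposite order remains open. Corollary \ref{cor:memory} is uniform in both time and volume, so the failure of the ordinary GGE does not depend on this order.

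\appendix
\section{Fusion}\label{app}

We follow the fusion procedure of \cite{KRS,MN}. For the resulting functional relations, see also \cite{Zh,BGL}.

Let $R(\la)=L_1(\la+\ga/2)/\sin(\la+\ga)$, so that $R(\la)R(-\la)=1$. The kernel of the multiplication map $V_1^{\otimes j}\to V_j$ is spanned by the tensors containing $\omega=x\otimes y-y\otimes x$ in adjacent positions. The operator $L_j(u+\frac\ga2)L_1(u-\frac{j\ga}2)$ respects the exact sequence
\begin{equation}\label{ses}
0\to V_{j-1}\to V_j\otimes V_1\to V_{j+1}\to0 .
\end{equation}
It acts as $\sin(u-\frac{j+1}2\ga)L_{j-1}(u+\ga)$ on the subspace and as $\sin(u-\frac{j-1}2\ga)L_{j+1}(u)$ on the quotient \cite{KRS}. In particular, the fused R-matrix on $V_j\otimes V_1$ is $R_j(v)=L_j(v+\frac\ga2)/\sin(v+\frac{j+1}2\ga)$.

On $V_1^{\otimes j}$, consider the ordered product
\[
\mathbb K(\la)=\prod_{k=1}^j\Bigl(K^{[k]}(\la_k)\prod_{l>k}R^{[kl]}(\la_k+\la_l)\Bigr),
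\]
where superscripts label tensor factors. A direct computation gives
\[
R(2\la-\ga)\,K^{[2]}(\la-\ga)\,\omega=\frac{\sin(2\la-2\ga)}{\sin2\la}\,K^{[1]}(-\la)\,\omega .
\]
Hence $\mathbb K$ descends to $V_j$, and this defines $K_j$. Now take a string $\la_1,\dots,\la_{j+1}$ centred at $\la$, and put $v=2\la-\frac{j-1}2\ga$. The operator
\begin{equation}\label{Krec}
K_j(\la+\tfrac\ga2)\,R_j(v)\,K(\la_{j+1})
\end{equation}
respects \eqref{ses}. It acts as $K_{j+1}(\la)$ on the quotient. On the subspace it acts as $\Gamma(\la_j)K_{j-1}(\la+\ga)$, times a scalar independent of $h$.

\begin{proof}[Proof of Lemma \ref{lem:K}]
The degree in $h$ is clear. Taking the determinant of \eqref{Krec} gives the formula for $\pa\log\det K_j$ by induction.

If $K_j$ is entire, \eqref{Krec} allows poles of $K_{j+1}$ only where $\sin(2\la+\ga)=0$. Splitting off the first tensor factor instead allows poles only where $\sin(2\la+j\ga)=0$. So $K_{j+1}$ is entire for $j\ge2$. For $j=1$, the residues of \eqref{Krec} have image in $\mathbb C\omega$, so $K_2$ is entire too.

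The operator $\Gamma_j(\la)\mathbb K(\la)^{-1}$ is $\mathbb K(-\la)$ with the tensor factors reversed. This reversal acts trivially on $V_j$, which gives $K_j(\la)K_j(-\la)=\Gamma_j(\la)$.

Finally, $B=\prod_{k<l}R^{[kl]}(\la_k-\la_l)$ defines a Hermitian form that descends to $V_j$. By the Yang--Baxter equation, $L_j$ has the same adjoint for this form as for our scalar product. The two forms are therefore proportional, since $V_j$ is irreducible. The reflection equation gives $B\,\mathbb K(\la)=\mathbb K(-\bar\la)^\dagger B$, which is the formula for the adjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
For $j=1$, commutativity and oddness are the usual commutativity and crossing symmetry \cite{Sk,MN}. Periodicity is immediate. The adjoints of $K$ and $L_1$ give $t_1(u)^\dagger=-t_1(-\bar u)=t_1(\bar u)$.

Let $T_j=\kappa_j^{2N}t_j$ and $u=\la+\ga/2$. The crossing relation for $R_j$, with transposition in $V_j$, reads
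\[
R_j(-v-2\ga)^{t}\,R_j(v)^{t}=\frac{\sin(2u+\ga)\sin(2u-j\ga)}{\sin2u\,\sin(2u-(j-1)\ga)} .
\]
Using it as in \cite{Sk}, one writes $T_j(u+\frac\ga2)T_1(u-\frac{j\ga}2)$ as a single trace over $V_j\otimes V_1$. The boundary matrices in this trace are \eqref{Krec} and its counterpart for $\bar K$. All factors respect \eqref{ses}. Hence
\begin{multline}\label{TT}
T_j(u+\tfrac\ga2)\,T_1(u-\tfrac{j\ga}2)=T_{j+1}(u)\,T_0(u-\tfrac{j-1}2\ga)\\
+a(u)\,(\Gamma\bar\Gamma)(u-\tfrac{j-1}2\ga)\,T_{j-1}(u+\ga)\,T_0(u-\tfrac{j+1}2\ga),
\end{multline}
with a scalar $a(u)$ independent of $N$, $h$ and $\bar h$.

To find $a$, take $N=0$ and $h=-\bar h=(0,0,\sinh\eta)$. Then $\Gamma=\bar\Gamma=1$, and \eqref{Krec} gives $K_j=\bar K_j=e^{-2i\la S^z}$. Thus $T_j=[j+1]\sin2u$, and substitution shows that $a=1$.

By \eqref{TT}, the properties of $t_1$ pass to all $t_j$. This relation also expresses $T_j$, times a product of shifts of $T_0$, as a tridiagonal determinant in shifts of $T_1$. The Desnanot--Jacobi identity for these determinants, together with \eqref{kappa}, is \eqref{T}.
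\end{proof}

\end{document}
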